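# Complete Type 0 Brane Inflation with Running Tachyon and Dilaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the type 0 string equations, with the tachyon potential kept, have a solution joining their infrared and ultraviolet $AdS_5\times S^5$ points, as Klebanov and Tseytlin conjectured. The proof covers every positive tachyon potential and every tachyon–RR coupling which has a single critical point and grows without bound. We then obtain the whole mirage cosmology of a probe three-brane in this background. For the usual couplings, a brane of zero energy and angular momentum expands from the infinite past to the infinite future, and its Einstein-frame Hubble rate stays between two positive constants. In the string frame, $H^2$ behaves as $1/|\ln a|$ at early times and as $\ln a$ at late times, with coefficients that we compute.

## 1 Introduction

If our world is a brane in a space of higher dimension [1], its expansion must follow from the dynamics of the brane and the bulk. One possibility is that matter on the brane drives it [2]. Another is that the brane moves through a static bulk and its inhabitants perceive this motion as expansion. This is the mirage cosmology of Kehagias and Kiritsis [3].

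Papantonopoulos and Pappa [4] applied the second idea to the electric three-brane background of type 0 string theory [5]. With constant tachyon and dilaton they found a constant term in the induced energy density, and hence an inflationary phase. Such a background solves the field equations only if the tachyon mass term is dropped, since that term forces the dilaton to run.

With running fields, asymptotic solutions are known. In the ultraviolet (UV) the coupling vanishes [6, 7], in the infrared (IR) there is a fixed point at infinite coupling [7], and in both limits the Einstein metric is $AdS_5\times S^5$. Klebanov and Tseytlin [7] argued, with numerical support, that one solution connects the two. They also expected this to hold for almost any tachyon–RR coupling with a minimum. An attempt at numerical matching in [8] ran into difficulties. In [9] the UV region was joined, by numerical shooting and approximate analysis, to a different, confining IR region. We know of no proof that the solution of [7] exists.

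The cosmology has therefore been studied one asymptotic region at a time [10, 11]. In [10] the full evolution, and the existence of a phase of "logarithmic inflation", were left open because the two regions could not be connected. Later work includes probe cosmologies in the scaling regions of holographic flows [12] and a logarithmically running vacuum energy on branes of the type 0'B string [13].

In this work we prove that the connecting solution exists, for a whole class of couplings, and we follow the brane through all of it. The proof uses a shooting argument of Ważewski type, LaSalle's invariance principle [14] and the holographic c-function [15]. A related picture of damped motion between fixed points was used for non-critical type 0 strings in [16]. Here there are two further difficulties: the IR point lies at infinity in field space, and the radius of the sphere is an unstable direction along the whole flow.

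Section 2 recalls the mirage equations. In Section 3 we construct the background, in Section 4 we derive the cosmology, and in Section 5 we discuss the result and its limits.

## 2 Brane-Universe

We set $\alpha'=1$ and write the string-frame metric as

$$ds_{10}^2=a^2(y)\,(-dt^2+d\vec x^{\,2})+b^2(y)\left(\tfrac1{16}dy^2+d\Omega_5^2\right).\tag{1}$$

The dilaton $\Phi$, the tachyon $T$ and the RR potential $C=C_{0123}$ depend only on $y$, and a prime denotes $d/dy$. The Einstein-frame factors are $a_E=e^{-\Phi/4}a$ and $b_E=e^{-\Phi/4}b$.

A homogeneous probe, moving radially and along a great circle with angle $\varphi$, has the Lagrangian

$$\mathcal L=-\mu\sqrt{a^2-\tfrac1{16}b^2\Big(\frac{dy}{dt}\Big)^2-b^2\Big(\frac{d\varphi}{dt}\Big)^2}+C,\qquad \mu=k(T)\,e^{-\Phi}a^3 .\tag{2}$$

The smooth positive function $k(T)=1+\frac14T+\dots$ is the coupling of the tachyon to the brane [7, 17]. In [4] it was set equal to one. We leave it general, with $k(0)=1$.

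The induced metric is $-d\eta^2+a^2d\vec x^{\,2}$, where $\eta$ is cosmic time. The conserved energy and angular momentum are $E=\mu a^2\,dt/d\eta-C$ and $\ell=\mu b^2\,d\varphi/d\eta$. Eliminating $dt/d\eta$ and $d\varphi/d\eta$, as in [3, 11], gives

$$\Big(\frac b4\frac{dy}{d\eta}\Big)^2=\mathcal K\equiv\frac1{k^2}\left[\Big(q+\frac E{a_E^4}\Big)^2-\frac{\ell^2}{a_E^6b_E^2}\right]-1,\qquad q\equiv\frac{C}{a_E^4},\tag{3}$$

with $C+E>0$. In the Einstein frame, cosmic time is defined by $d\eta_E=e^{-\Phi/4}d\eta$. The Hubble rates in the two frames are then

$$H^2=\frac{n^2}{b^2}\,\mathcal K,\qquad H_E^2=\frac{A^2}{b_E^2}\,\mathcal K,\qquad n\equiv\frac{4a'}{a},\quad A\equiv\frac{4a_E'}{a_E}.\tag{4}$$

## 3 Type 0 string background

Write the Einstein metric as $e^{\xi/2-5\chi}d\rho^2+e^{-\xi/2}dx^\mu dx_\mu+e^{\xi/2-\chi}d\Omega_5^2$. For electric charge $Q>0$, the type 0 field equations are the equations of the following action, restricted to zero energy [5, 6, 7]:

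$$I=\int d\rho\left[\tfrac12\Phi_\rho^2+\tfrac12\xi_\rho^2-5\chi_\rho^2+\tfrac14T_\rho^2-U(T)e^{\frac{\Phi+\xi}2-5\chi}-20e^{-4\chi}+\frac{Q^2e^{-2\xi}}{f(T)}\right].\tag{5}$$

The *usual couplings*, which are those of [4, 7], are

$$U=\tfrac12T^2,\qquad f=1+T+\tfrac12T^2 .\tag{6}$$

Since the higher-order terms are uncertain, we assume only that $U$ and $f$ are smooth and that:

- $U=\frac12T^2+O(T^3)$, and $U>0$ for $T\ne0$;
- $f>0$, $f(0)=f_T(0)=1$, $f\to\infty$ as $|T|\to\infty$, and $f$ has a single critical point $T_0$.

Put $f_0=f(T_0)<1$ and $U_0=U(T_0)>0$. For (6), $T_0=-1$ and $f_0=U_0=\frac12$.

### The equations as a flow

The coordinate of (1) is given by $dy=-4e^{-2\chi}d\rho$. We define

$$\sigma=\frac{Q}{2\sqrt2\,b_E^4},\quad z=\frac{b^2}{16},\quad p=-\Phi',\quad B=-2\chi',\quad v=\frac{\sigma'}{\sigma},\quad w=\frac{Uz}{2},\quad X=\frac{\sigma^2}{f}.$$

Then $A=B+v$ and $n=A-p$. For any field $\psi$ we have $\psi_{\rho\rho}=16e^{-4\chi}(\psi''+B\psi')$, so the equations of motion become

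$$\begin{aligned}
\sigma'&=v\sigma, & z'&=-\tfrac12(p+v)z,\\
v'&=X-1-w-Bv, & p'&=w-Bp,\\
T''&=-BT'-2zU_T-Xf_T/f,\qquad & B'&=1+2w-B^2 .
\end{aligned}\tag{7}$$

With $G=3B-2v$, the zero-energy constraint, which (7) preserves, reads

$$G^2=15-6X+24w+10v^2+6p^2+3T'^2 .\tag{8}$$

Conversely, a solution of (7) and (8) with $\sigma,z>0$ gives a ten-dimensional solution. One integrates $\chi'=-B/2$ and reads off $\xi$ and $\Phi$ from $\sigma$ and $z$.

From (7) and (8) we find $G'=-2Bv-2v^2-2p^2-T'^2$. Hence $M=\sigma^{2/3}G$ satisfies

$$M'=-\sigma^{2/3}\left(\tfrac{10}3v^2+2p^2+T'^2\right)\le0 .\tag{9}$$

This is the c-theorem [15] for the system reduced on $S^5$. We will also use

$$\lambda=z\sigma^{1/2}\propto e^{\Phi/2},\qquad \lambda'=-\tfrac12p\lambda .\tag{10}$$

**Theorem 1.** *Under the assumptions above, (7) and (8) have a solution which is smooth for all real $y$ and satisfies*

$$f_0\le\sigma^2\le1,\qquad 3\le G\le3\sigma^{-2/3},\qquad B\ge1,\qquad p\ge0 .\tag{11}$$

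*At both ends $v,p,T',w\to0$ and $B\to1$, and*

$$y\to-\infty:\qquad \sigma\to1,\qquad T\sim-\frac{16}{|y|},\qquad b^2\sim\frac{|y|}2,\tag{12}$$

$$y\to+\infty:\qquad \sigma^2\to f_0,\qquad T\to T_0,\qquad b^2\sim\frac{64}{U_0\,y}.\tag{13}$$

Here $\sim$ means that the ratio tends to one. It follows that the Einstein metric has bounded curvature and tends to $AdS_5\times S^5$ at both ends. For the couplings (6), equations (12) and (13) are the leading terms of the IR and UV expansions of [7].

We first construct solutions on a half-line, and then move their starting point to the infrared.

### Step 1: shooting

Fix $z_0>0$. For $\sigma_0>0$, take at $y=0$

$$T=T'=p=0,\qquad B=1,\qquad z=z_0,\qquad \sigma=\sigma_0,\qquad v=\sigma_0-1 .$$

These data satisfy (8), and $M(0)=\sigma_0^{2/3}(5-2\sigma_0)\le3$. Since $w\ge0$, equations (7) and (9) give $B\ge1$, $p\ge0$ and $M\le3$ for $y\ge0$, as long as the solution exists.

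Consider two events.

(i) At some point $\sigma>1$. Then $G\le3\sigma^{-2/3}<3$, so $v=\frac12(3B-G)>0$. The condition therefore persists.

(ii) At some point $\sigma^2<f_0$ and $v<0$. Then $X<1$, so $v'+Bv<0$. This condition also persists.

The sets of $\sigma_0$ for which (i) and (ii) occur are open, by continuous dependence on the data. They are disjoint, by persistence. The first contains all $\sigma_0>1$ and the second all $\sigma_0<\sqrt{f_0}$.

Because the half-line is connected, some $\sigma_0\in[\sqrt{f_0},1]$ lies in neither set. For this value $f_0\le\sigma^2\le1$ throughout, since $\sigma^2$ cannot fall below $f_0$ without (ii) occurring.

### Step 2: bounds independent of $z_0$

If $G\ge0$, then $G^2\le9f_0^{-2/3}$. If $G<0$, then $G^2\le4v^2$. In either case (8) gives

$$24w+6v^2+6p^2+3T'^2\le9f_0^{-2/3}+6/f_0 .$$

The equation for $B$ then bounds $B$. Thus $w,|v|,p,|T'|,B\le\kappa$, with $\kappa$ depending only on $f_0$. Neither $z$ nor $T$ can diverge at finite $y$, so the solution exists for all $y\ge0$.

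Next, $Y=\sigma^{2/3}$ obeys $Y'=BY-M/3\ge Y-M/3$. If $G<3$ at some point, then $Y-M/3$ is positive there, and by (9) it increases afterwards. This would make $Y$ unbounded. Hence $G\ge3$, and all of (11) holds.

To bound $T$, consider an interval on which $f(T)\ge2$. There $v'\le-\frac12-Bv$, so $v'\le-\frac14$ whenever $v\ge-1/(4\kappa)$. After a bounded distance, $v$ is below $-1/(4\kappa)$ and remains so. Since $\ln\sigma$ has a bounded range, the length of such an interval is bounded in terms of $f_0$. The set $\{f\le2\}$ is compact and $|T'|\le\kappa$. Therefore $T$ is bounded, uniformly in $z_0$.

### Step 3: the ultraviolet limit

By (10), $\lambda$ does not increase, so the forward orbit is bounded. LaSalle's principle says that the limit set of a bounded half-orbit is nonempty and invariant, and that the monotone function $M$ is constant on it.

By (9), $v=p=T'=0$ on the limit set. Equations (7) then require

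$$w=0,\qquad X=1,\qquad 2zU_T+f_T/f=0 .$$

The first condition means $z=0$ or $T=0$. The third excludes $T=0$, because $U_T(0)=0$ and $f_T(0)=1$. So $z=0$, $T=T_0$ and $\sigma^2=f_0$, and (8) gives $B=1$. The orbit converges to this point, and in particular $\lambda\to0$.

### Step 4: a solution on the whole line

Take $z_0=j$ with $j\to\infty$, and let $y_j$ be a point at which the corresponding solution has $\lambda=1$. Since $\lambda(0)\ge jf_0^{1/4}$ and $p\le\kappa$, equation (10) gives $y_j\to\infty$.

By Step 2 the states at $y_j$ lie in a compact set, so a subsequence converges. Consider the solution which has the limiting state at $y=0$. On compact intervals it is the limit of the translated solutions, so it obeys all the bounds of Step 2. It therefore exists for all real $y$. Step 3 applies to it unchanged.

### Step 5: the infrared limit

Let $y\to-\infty$. If $\lambda$ remained bounded, the argument of Step 3 would apply to the backward orbit and give $\lambda\to0$. This is impossible, because $\lambda\ge1$ for $y\le0$. Hence $z\to\infty$. Since $w$ and $T$ are bounded, $U(T)\to0$, and so $T\to0$.

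The function $M$ is bounded, so by (9) both $v^2$ and $p^2$ are integrable. Their derivatives are bounded, so $v,p\to0$. The equation for $p$ now gives $\int_y^{y+1}w\to0$. From $(B-1)'\le2w-2(B-1)$ we obtain

$$0\le B-1\le2\int_{-\infty}^ye^{-2(y-\tilde y)}w(\tilde y)\,d\tilde y\to0 .$$

Integrating the equation for $v$ gives $\int_y^{y+1}X\to1$. Together with $v\to0$ and $f(T)\to1$, this implies $\sigma\to1$. Finally $G\to3$ and $X\to1$, so (8) forces $w,T'\to0$.

### Step 6: the rates

We use an elementary consequence of variation of constants. Suppose that $\psi'=h-\beta\psi$, with $\beta\to1$ and $h\to h_\infty$. Then $\psi\to h_\infty$ as $y\to+\infty$. The same holds as $y\to-\infty$, provided $|\psi|\le e^{o(|y|)}$.

In the UV, $(p/z)'=U/2-(B+z'/z)\,p/z$, so $p/z\to U_0/2$. By (10), $(1/\lambda)'\to U_0/(4f_0^{1/4})$. Thus $z\sim4/(U_0y)$, which completes (13).

In the IR we must show that the tachyon follows the point at which the force on it vanishes. For large negative $y$ put

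$$J=Xf_T/f,\qquad \mathcal F=2zU_T+J,\qquad \Omega^2=2zU_{TT},\qquad u=\Omega T' .$$

Equations (7) give

$$u'=-(B-\Omega'/\Omega)\,u-\Omega\mathcal F,\qquad \mathcal F'=\Omega u+(z'/z)\,\mathcal F+\epsilon,\qquad \epsilon=J'-Jz'/z .$$

By Step 5, $\Omega\to\infty$ and $J\to1$, while $\Omega'/\Omega$, $z'/z$ and $\epsilon$ tend to zero. For $\mathcal N=u^2+\mathcal F^2+u\mathcal F/\Omega$ we therefore have

$$\mathcal N'=-(1+o(1))(u^2+\mathcal F^2)+O\big(|\epsilon|\sqrt{u^2+\mathcal F^2}\big)\le-\tfrac12\mathcal N+c\,\epsilon^2$$

for some constant $c$.

Since $T'$ and $zT^2$ are bounded, $\mathcal N=O(z)$, and $z=e^{o(|y|)}$. We may thus integrate the inequality from $-\infty$, and we find $\mathcal N\to0$. In particular $\mathcal F\to0$, which means $T\sim-1/(2z)$ and $zw\to\frac1{16}$.

The equation $(zp)'=zw-(B-z'/z)\,zp$ now gives $zp\to\frac1{16}$, so $\lambda'\to-\frac1{32}$. Hence $z\sim|y|/32$, which gives (12). This proves Theorem 1. ∎

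## 4 Brane-inflation

### The RR potential

We normalize the RR potential as in [4, 11]. In our variables it obeys

$$C'=\frac{Q\,a^4}{2b^4f}=\frac{\sqrt2\,a_E^4\,\sigma}{f}.$$

Equations (7) imply $n'=X-Bn$. Using this and $A-v=B$, we see that $\sqrt2\,a_E^4n/\sigma$ has the same derivative as $C$. The integration constant can be absorbed in $E$. On every solution of the field equations we thus have

$$q=\frac{\sqrt2\,n}{\sigma}.\tag{14}$$

Equations (3), (4) and (14) form an exact Friedmann equation, with no integral left to evaluate.

On the solution of Theorem 1, $n\to1$ at both ends. Also $n'>0$ wherever $n=0$, so $n>0$ everywhere. The scale factor therefore increases from $0$ to $\infty$, with $\ln a\sim y/4$ at both ends.

### Late and early times

As $y\to+\infty$, for any $E$ and $\ell$,

$$\mathcal K\to\mathcal K_+=\frac{2}{f_0\,k(T_0)^2}-1 .$$

Assume that $\mathcal K_+>0$. A brane moving outward at sufficiently large $y$ then never turns back, and (4) and (13) give

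$$H_E^2\to\mathcal K_+\Big(\frac{2\sqrt{2f_0}}{Q}\Big)^{1/2},\qquad H^2\sim\frac{\mathcal K_+U_0}{16}\,\ln a,\qquad \ln a\sim\frac{\mathcal K_+U_0}{64}\,\eta^2 .\tag{15}$$

For the couplings (6) and $k=1$, the first limit is $3(2/Q)^{1/2}$. This is the constant term found in [4], which now appears as the late-time limit on a solution of the full equations. The last relation becomes $\ln a\sim3\eta^2/128$.

As $y\to-\infty$ with $E=\ell=0$, we have $q\to\sqrt2$ and $\mathcal K\to1$. Then (4) and (12) give

$$H_E^2\to\Big(\frac{2\sqrt2}{Q}\Big)^{1/2},\qquad H^2\sim\frac1{2|\ln a|},\qquad \ln a\sim-\Big(\frac{9\eta^2}{8}\Big)^{1/3}.\tag{16}$$

The string-frame law in (16) depends neither on $Q$ nor on the higher-order terms in $U$, $f$ and $k$.

In both limits $n',A',q',T',p,v\to0$ by (7). Hence $d\ln H/d\ln a\to0$, and likewise in the Einstein frame. Since $a^{-1}d^2a/d\eta^2=H^2(1+d\ln H/d\ln a)$, the expansion accelerates in both regimes.

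### The intermediate region

It remains to show that the brane passes from (16) to (15). We now take the usual couplings (6), so that $\frac12\le\sigma^2\le1$. From (8) and (11),

$$24w+3T'^2\le9\sigma^{-4/3}+6\sigma^2/f-15 .\tag{17}$$

For fixed $f$ the right-hand side is convex in $\ln\sigma$, so it is largest at an endpoint. With $f\ge\frac12$ it is at most $6$. Thus $w\le\frac14$ and $|T'|\le\sqrt2$. Starting from their IR values, the equations for $p$ and $B$ then give $p\le\frac14$ and $B\le\sqrt{3/2}$.

The combination $\Theta=B-1-4p^2$ satisfies

$$\Theta'+2B\Theta=2w(1-4p)+(B-1)^2\ge0 .$$

If $\Theta$ were negative somewhere, it would be unbounded as $y\to-\infty$. So $B\ge1+4p^2$, and

$$n=\tfrac52B-\tfrac12G-p\ \ge\ \tfrac52+10p^2-p-\tfrac32\sigma^{-2/3}\ \ge\ \tfrac{99}{40}-\tfrac32\sigma^{-2/3}.$$

The function $\frac{99}{40}-\frac32\sigma^{-2/3}-\frac{7}{6\sqrt2}\sigma$ is concave. It is positive at $\sigma=1$. At $\sigma^2=\frac12$ it equals $\frac{227}{120}-\frac32\,2^{1/3}$, which is positive because $2^{1/3}<1.26$. By (14), $q>\frac76$.

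We also have $q'=\frac{\sigma}{\sqrt2}(2/f-q^2)-pq$, which is negative if $q>2$. Since $q$ starts at $\sqrt2$,

$$\tfrac76<q\le2\qquad\text{for all }y.\tag{18}$$

To compare $q$ with $k(T)$ we need the range of $T$. By (12), $T$ starts slightly below zero.

For $T\ge0$ we have $f\ge1$, and (17) gives $3T'^2\le9\cdot2^{2/3}-12$, so $|T'|<\frac78$. For $0\le T\le\frac12$ we have $\sigma^2f_T/f^2\ge\frac{48}{169}>\frac7{25}$. While $T$ rises through this range, it therefore obeys $T''\le-T'-\frac7{25}$. It comes to rest before exceeding

$$\int_0^{7/8}\frac{u\,du}{u+7/25}=\frac78-\frac7{25}\ln\frac{33}8<\frac12 .$$

It cannot rise again while it is positive, because there $T''<0$ whenever $T'=0$.

Similarly, while $T\le-1$ and $T'\le0$, equation (7) shows that $T+T'$ does not decrease. In this region $T''>0$ whenever $T'=0$. Using $|T'|\le\sqrt2$ at entry, we conclude that

$$-1-\sqrt2\le T<\tfrac12 .\tag{19}$$

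Suppose that $0<k\le\frac76$ on this interval. This holds for $k=1$ [4], for $k=1+\frac14T$ [7], and for $k=1+\frac14T+\frac3{32}T^2$ [17].

For $E=\ell=0$, equation (18) then gives $\mathcal K=q^2/k^2-1>0$ everywhere. Its limits at both ends are positive, so $\mathcal K$ lies between two positive constants. Moreover $A=\frac52B-\frac12G$ satisfies

$$0.61<\tfrac52-\tfrac32\,2^{1/3}\le A\le\tfrac52\sqrt{\tfrac32}-\tfrac32<1.57 .$$

With $L=(Q/2)^{1/4}$, equation (4) reads $LH_E=(\sqrt2\,\sigma)^{1/4}A\sqrt{\mathcal K}$. For $k=1$ this lies between $0.61\sqrt{13}/6$ and $1.57\cdot2^{1/8}\sqrt3$. We have proved the following.

**Theorem 2.** *Take the couplings (6), and let $0<k\le\frac76$ on the interval (19). A brane with $E=\ell=0$ crosses the entire background of Theorem 1, and its cosmic time covers the whole real line in both frames. Its expansion interpolates between the accelerating regimes (16) and (15), and $H_E$ stays between two positive constants. For $k=1$,*

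$$\tfrac13<LH_E<3\quad\text{at all times},\tag{20}$$

*with $LH_E\to2^{1/8}$ in the past and $LH_E\to\sqrt3$ in the future.*

By (20), the comoving Hubble radius $(a_EH_E)^{-1}$ shrinks over every interval of $\ln9\approx2.2$ e-folds, wherever that interval lies in the history.

For $E>0$ and $\ell=0$ the function $\mathcal K$ is larger, so the brane again crosses the whole background and the lower bound in (20) still holds. By (3) and (4), this universe starts from a singularity with $a_E\propto\eta_E^{1/4}$ and ends in the regime (15).

This also answers the question of [10] for the interpolating background. For $E\ge0$ and $\ell=0$, the Einstein-frame density $H_E^2$ is bounded below, so it cannot decay as an inverse power of $\ln a_E$. A true logarithmic phase does occur in the string frame at $E=0$. It lasts infinitely many e-folds, and by (16) its density falls as the first inverse power of $|\ln a|$.

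## 5 Discussion

We have shown that the two $AdS_5\times S^5$ points of type 0 gravity are joined by a smooth solution, and that this does not depend on the detailed form of the tachyon couplings. For the usual couplings, the RR repulsion on a zero-energy brane keeps it moving outward at every radius. The inflationary phase found in [4] thus survives the running of the tachyon and dilaton. It becomes the future end of an evolution that connects two asymptotically de Sitter phases in the Einstein frame.

We have not proved that the background is unique, but the cosmological results do not depend on this. Any solution with the limits of Theorem 1 has $M\le3$, $B\ge1$ and $p\ge0$, by (7), (9) and its IR limit. Its UV limit excludes the events (i) and (ii). It therefore obeys (11), and Section 4 applies to it.

In the intermediate region we have bounded $H_E$, but we have not shown that the acceleration is positive at every instant. The zero-energy universe has no initial curvature singularity, although it is geodesically incomplete to the past, as expected from [18]. Inflation does not end on this background.

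Finally, our results concern the two-derivative action and the probe approximation, as do those of [4, 10, 11]. Corrections in $\alpha'$ are not small in the UV, and string loops matter in the extreme IR [7]. For the couplings (6), linearizing (7) at the UV point gives $\delta T''+\delta T'+2\delta T=0$. This is the oscillation seen in [9], and it corresponds to $m^2L^2=-32$, below the Breitenlohner–Freedman bound [19]. We therefore make no claim of stability under perturbations which depend on the brane coordinates. A realistic model would have to cure this feature of the electric background and provide an exit from inflation.
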